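\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\vt}{\vartheta}
\newcommand{\sig}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\bbR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp exponents in strong approximations in averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the slow motion $X^\ve((n+1)\ve)=X^\ve(n\ve)+\ve B(X^\ve(n\ve),\xi(n))$ in $\bbR^d$ driven by a stationary process $\xi$. Kifer showed that its normalized deviation $G^\ve$ from the averaged motion can be coupled with the limiting Gaussian process $G$ so that $E\sup_{t\le T}|G^\ve(t)-G(t)|^{2M}=O(\ve^{1/(270d)})$. We find the optimal power of $\ve$. If the strong mixing and the $L^1$ approximation coefficients are $O(n^{1-p})$, $p>2$, then the uniform distance can be made $O(\ve^{1/2-1/p}\log^8(1/\ve))$ in $L^p$. If they decay exponentially, it can be made $O(\ve^{1/2}\log^8(1/\ve))$ in any $L^p$. The dimension is arbitrary and the covariance may degenerate. Examples show that both exponents are sharp and that logarithms cannot be avoided. In particular, the Koml\'os--Major--Tusn\'ady rate $\ve^{1/2}\log(1/\ve)$ fails for some bounded exponentially mixing processes.
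\end{abstract}
\maketitle

\section{Introduction}\label{sec1}

Let the slow motion $X^\ve$ in $\bbR^d$ be given by
\begin{equation}\label{slow}
X^\ve((n+1)\ve)=X^\ve(n\ve)+\ve B(X^\ve(n\ve),\xi(n)),\quad X^\ve(0)=x_0,
\end{equation}
and by $X^\ve(t)=X^\ve([t/\ve]\ve)$ for $t\in[0,T]$. Here $B$ is smooth in the first variable and the fast motion $\xi$ is stationary. By the averaging principle, $X^\ve$ stays near the solution of
\[
\frac{d\bar X(t)}{dt}=\bar B(\bar X(t)),\quad \bar X(0)=x_0,\quad\mbox{where } \bar B(x)=EB(x,\xi(0)).
\]
Khasminskii \cite{Kha} proved, in continuous time and under mixing assumptions, that $G^\ve=\ve^{-1/2}(X^\ve-\bar X)$ converges weakly to the Gaussian process
\begin{equation}\label{gauss}
dG(t)=\nabla\bar B(\bar X(t))G(t)dt+\sig(\bar X(t))dW(t),\quad G(0)=0.
\end{equation}
Hasselmann \cite{Has} proposed to approximate $X^\ve$ itself by the diffusion
\begin{equation}\label{hass}
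dH^\ve(t)=\bar B(H^\ve(t))dt+\sqrt\ve\,\sig(H^\ve(t))dW(t),\quad H^\ve(0)=x_0.
\end{equation}
Kifer \cite{Ki03,Ki} justified both approximations in the strong sense. The main theorem of \cite{Ki}, whose assumptions admit fast motions generated by hyperbolic dynamical systems, places $\xi$ and $W$ on one probability space so that
\begin{equation}\label{old}
E\sup_{0\le t\le T}|G^\ve(t)-G(t)|^{2M}=O(\ve^{1/(270d)}).
\end{equation}

In this paper we determine the right power of $\ve$, and we do so under weaker assumptions. If the dependence coefficients are $O(n^{1-p})$ for some $p>2$, the $L^p$ norm of the error is $\ve^{1/2-1/p}$ up to a power of the logarithm. If they decay exponentially, it is $\ve^{1/2}$ up to a power of the logarithm. We also obtain the sharp exponents for the Prokhorov distance. One might expect the rates to be exactly $\ve^{1/2-1/p}$ and $\ve^{1/2}\log(1/\ve)$, as for independent summands with a $p$-th or an exponential moment. We show that both of these stronger statements are false. The best power of the logarithm remains undetermined. We do not treat the continuous time and the almost sure theorems of \cite{Ki}.

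When $B(x,\xi)=\xi$, the problem is to approximate the first $N=[T/\ve]$ partial sums of $\xi$ by a Brownian motion. For independent summands the optimal errors $N^{1/p}$ and $\log N$ are due to Koml\'os, Major and Tusn\'ady \cite{KMT}; see \cite{Ein,Zai} for vectors. Comparable results for dependent summands have relied on additional structure. They cover functions of independent innovations \cite{BLW,KW}, real functionals of geometrically ergodic Markov chains \cite{MR15} and, in the almost sure form, real observables of nonuniformly expanding maps \cite{CDKM}. The vector valued nonstationary theorem of \cite{KW} needs a lower bound on covariances, which is removed in \cite{MS} at the cost of a slower rate. Under mixing conditions alone, the errors known to us do not go below $N^{1/4}$, even for real stationary sequences \cite{MR12,DMR}. The same barrier appears in the Wasserstein rates for the weak invariance principle in dynamics \cite{LW,DMR,FW}, and passing it is stated as an open problem in Section 2 of \cite{FW}. For a single sum, as opposed to the whole path, optimal Wasserstein rates are available; see \cite{HL} and the references there.

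The method of \cite{Ki} discards gaps between big blocks and couples the blocks one by one, using \cite{BP}. Errors of this kind accumulate along the path. We keep the gaps and move the law of the whole path to the Gaussian law along an interpolation. The velocity of this motion is expressed through Hermite polynomials, as in \cite{LNP,Bon}. It is computed from a factorization of the characteristic function which goes back to Heinrich \cite{Hei} in the $1$-dependent case. We smooth with a noise built on dyadic intervals; dyadic coordinates underlie \cite{KMT} and are used for dependent fields in \cite{BK}. Degenerate covariances require two more steps. We bound higher cumulants by the covariance, in the spirit of \cite{MSa}, and we move mass in the directions of smallest variance, which is reminiscent of \cite{EMZ}. No theorem from these last works is used in the proofs.

Section \ref{sec2} contains the assumptions and the results. Section \ref{sec3} reduces the problem to sums of bounded blocks and studies their characteristic functions. In Section \ref{sec4} we prove a strong approximation theorem for such blocks and deduce the upper bounds. The examples are constructed in Section \ref{sec5}.

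\section{Preliminaries and main results}\label{sec2}
\subsection{Upper bounds}

Let $\xi(n)$, $n\in\mathbb Z$, be a stationary process with values in a Polish space $\mathcal Y$. Let $\cF_{m,n}$, $-\infty\le m\le n\le\infty$, be $\sig$-algebras which increase with the interval $[m,n]$. We assume throughout that $B:\bbR^d\times\mathcal Y\to\bbR^d$ is Borel and $C^2$ in $x$, and that $B$ and its first two derivatives in $x$ are uniformly bounded. Put
\begin{align*}
\alpha(n)&=\sup\{|P(D\cap D')-P(D)P(D')|:\ D\in\cF_{-\infty,k},\ D'\in\cF_{k+n,\infty},\ k\ge0\},\\
\rho(n)&=\sup_{x,m}\max_{|\nu|\le2}\big\|\partial_x^\nu B(x,\xi(m))-E(\partial^\nu_xB(x,\xi(m))|\cF_{m-n,m+n})\big\|_1 .
\end{align*}
We work under one of the conditions
\begin{gather}
\alpha(n)+\rho(n)=O(n^{1-p})\quad\mbox{for some }p>2,\label{P}\\
\alpha(n)+\rho(n)=O(e^{-cn})\quad\mbox{for some }c>0.\label{E}
\end{gather}
Let $\hat B(x,y)=B(x,y)-\bar B(x)$ and
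\[
A(x)=\sum_{l\in\mathbb Z}E\big(\hat B(x,\xi(0))\hat B(x,\xi(l))^*\big),\qquad \sig(x)=A(x)^{1/2}.
\]
By Lemma \ref{gen}(i) below, this series converges uniformly together with its first two derivatives. So $A$ is nonnegative definite with a bounded $C^2$ norm, and $\sig$ is bounded and Lipschitz (\cite{SV}, Section 5.2). We do not require $A$ to be invertible or to have constant rank.

\begin{theorem}\label{main}
For every $\ve\in(0,1/2]$ the process $\xi$ and a standard Brownian motion $W=W_\ve$ can be constructed on one probability space so that the processes \eqref{slow}--\eqref{hass} have the following properties, with $C$ independent of $\ve$.

(i) Under \eqref{P},
\begin{equation}\label{mainP}
\Big\|\sup_{0\le t\le T}|G^\ve(t)-G(t)|\Big\|_p\le C\ve^{\frac12-\frac1p}\log^8(1/\ve).
\end{equation}

(ii) Under \eqref{E}, for any $p<\infty$ fixed in advance,
\begin{gather}
\Big\|\sup_{0\le t\le T}|G^\ve(t)-G(t)|\Big\|_p\le C\ve^{\frac12}\log^8(1/\ve),\label{mainE}\\
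P\Big\{\sup_{0\le t\le T}|G^\ve(t)-G(t)|>C\ve^{\frac12}\log^8(1/\ve)\Big\}\le C\ve^p.\label{tailE}
\end{gather}

The bounds \eqref{mainP} and \eqref{mainE} hold also for $\ve^{-1/2}(X^\ve-H^\ve)$ in place of $G^\ve-G$.
\end{theorem}

Write $w_p(G^\ve,G)$ and $\pi(G^\ve,G)$ for the $L^p$ Wasserstein and the Prokhorov distances between the laws of $G^\ve$ and $G$, the metric on paths being the uniform one. Theorem \ref{main} bounds $w_p$ directly. For $\pi$ it gives the following.

\begin{corollary}\label{cor}
Under \eqref{P}, $\pi(G^\ve,G)\le C\ve^{\frac{p-2}{2p+2}}\log^8(1/\ve)$. Under \eqref{E}, $\pi(G^\ve,G)\le C\ve^{1/2}\log^8(1/\ve)$.
\end{corollary}

Let us compare this with \cite{Ki}. Condition (2.6) there implies $\sum n^5(\alpha(n)+\rho(n))<\infty$. Since $\alpha$ is nonincreasing and $\rho(n')\le2\rho(n)$ for $n'\ge n$, it implies \eqref{P} with $p=7$. Hence for $M\le3$ the right hand side of \eqref{old} becomes $O(\ve^{5M/7}\log^{16M}(1/\ve))$. For $M\ge4$ it becomes $O(\ve^{5/4})$, by H\"older's inequality between \eqref{mainP} and the bound $E\sup_t|G^\ve(t)|^{4M}\le C$ from the proof of Lemma 3.7 in \cite{Ki}. The exponent in the Prokhorov estimate rises from $1/(810d)$ to $5/16$.

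Condition \eqref{E} holds for the basic dynamical examples of \cite{Ki}. These are mixing subshifts of finite type, expanding maps and mixing Axiom A attractors with a Gibbs measure (see \cite{Bow}), provided $B$ and its two derivatives in $x$ are uniformly H\"older in the fast variable. Taking $B$ independent of $x$, we get the Wasserstein rate $N^{-1/2}\log^8N$ in the weak invariance principle for vector valued H\"older observables. For these systems this answers the question in \cite{FW}.

\subsection{Lower bounds}

\begin{theorem}\label{lower}
Let $d=T=1$, $\mathcal Y=\{0,\pm1\}$, $B(x,\xi)=\xi$ and $\ve=1/N$. Let $\cF_{m,n}$ be generated by $\xi(m),\dots,\xi(n)$, so that $\rho\equiv0$.

(i) For each $p>2$ there is a centered stationary process satisfying \eqref{P} such that, for some $c>0$ and all large $N$,
\[
w_p(G^\ve,G)\ge c\,\ve^{\frac12-\frac1p}\log^{1/p}(1/\ve),\qquad \pi(G^\ve,G)\ge c\,\ve^{\frac{p-2}{2p+2}}.
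\]

(ii) There is a centered stationary process satisfying \eqref{E} such that, for some $c>0$ and infinitely many $N$,
\[
\min\big(w_1(G^\ve,G),\,\pi(G^\ve,G)\big)\ge c\,\frac{\log N}{\sqrt N}\cdot\frac{\log\log N}{\log\log\log N}.
\]
\end{theorem}

\section{Auxiliary estimates}\label{sec3}
\subsection{General lemmas}

The letters $C,c$ denote positive constants which do not depend on $\ve$ and may change from line to line. In case \eqref{E} we fix an arbitrary $p>2$. Put
\[
N=[T/\ve],\qquad K=\lceil10p\log_2N\rceil .
\]
We may assume that $N$ is large, since otherwise any joint construction will do. Let $\vt(x)=(1+x)^{1-p}$ in case \eqref{P} and $\vt(x)=e^{-cx}$ in case \eqref{E}. In the latter case $c$ may be decreased finitely many times, so in both cases $\vt(x/C)$ can be replaced by $C\vt(x)$.

Couplings on Polish spaces which share a marginal can be glued together (\cite{BP}, Lemma A1). We also use Strassen's theorem \cite{Str}: if $P\{Y\in D\}\le P\{\dist(U,D)\le x\}+\del$ for all closed sets $D$, then $P\{\dist(U,Y)>x\}\le\del$ for some coupling of $U$ and $Y$.

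Call a sequence of centered random vectors or matrices $\eta_i$, $i\ge0$, \emph{regular} if
\[
|\eta_i|\le C\quad\mbox{and}\quad\|\eta_i-\eta_i^{[l]}\|_1\le C\vt(l),\quad\mbox{where }\eta_i^{[l]}=E(\eta_i|\cF_{i-[l],i+[l]}).
\]
For any nonrandom points $y_i$ the sequences $\partial_x^\nu\hat B(y_i,\xi(i))$, $|\nu|\le2$, are regular. A \emph{block variable} on an interval $I$ is a function of $(\eta_i)_{i\in I}$, for a regular sequence $\eta$, which vanishes at the origin and is $1$-Lipschitz in each argument. The following facts are standard; (iv) is an inequality of the Fuk--Nagaev type (cf.\ \cite{Rio}, Chapter 6).

\begin{lemma}\label{gen}
Let $\eta$ be regular.

(i) Block variables on two intervals of length $b$ at distance $r$ have covariance at most $Cb^2\vt(r)$ in norm. In particular, $E|\sum_{i\in I}\eta_i|^2\le C|I|$.

(ii) Let $F$ be a function of $\eta_i$, $i\le a$, and $F'$ a function of finitely many $\eta_i$, $i\ge a+r$. If both are bounded by $1$ and $\la^{-1}$-Lipschitz in each argument, then $|\Cov(F,F')|\le C(\vt(r)+\la^{-1}\sum_{l\ge r}\vt(l))$.

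(iii) Let $V_j$ be real block variables on consecutive intervals of length $r$. On an extended probability space there are $V_j^*$, each distributed as $V_j$, such that $E|V_j-V_j^*|\le Cr\vt(r)$ and each of the families $(V^*_{2j})$ and $(V^*_{2j+1})$ is independent.

(iv) There is $C_1$ such that for $a\ge0$ and $x\ge C_1(\sqrt{nK}+K)$,
\[
P\Big\{\max_{k\le n}\Big|\sum_{a\le i<a+k}\eta_i\Big|>x\Big\}\le C2^{-K}+Cnx^{-1}\vt(x/K).
\]
\end{lemma}
\begin{proof}
For (i) replace $\eta_i$ by $\eta_i^{[r/3]}$. For (ii) replace it by $\eta_i^{[l_i]}$ with $l_i=r/3+\dist(i,[a,a+r])$. In both cases it remains to apply the covariance inequality for bounded strongly mixing variables.

For (iii) we use Rio's coupling (\cite{Rio}, Lemma 5.2). Given a $\sig$-algebra and a real variable $V'$ with $|V'|\le M$, it provides a copy of $V'$ which is independent of the $\sig$-algebra and lies within $CM\alpha$ of $V'$ in $L^1$. Here $\alpha$ is the strong mixing coefficient between the two, and the copy is determined by them and by an independent uniform variable. Let $V_j'$ be $V_j$ evaluated at the $\eta_i^{[r/3]}$, so that $|V'_j|\le Cr$ and $E|V_j-V_j'|\le Cr\vt(r)$. Applying the coupling successively within each parity class, we get independent copies $V''_j$ of $V_j'$ with $E|V_j'-V_j''|\le Cr\vt(r)$. Using independent randomizations, choose $V_j^*$ so that $(V_j'',V_j^*)$ is distributed as $(V_j',V_j)$.

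In (iv) we may assume that $\eta$ is real. Apply (iii) to the sums over intervals of length $r=\lceil x/(C_1K)\rceil$. An incomplete interval contributes at most $Cr\le x/4$. By Markov's inequality, $\sum_j|V_j-V^*_j|>x/4$ has probability at most $Cn\vt(r)/x$. By Bernstein's maximal inequality, the partial sums of either independent family exceed $x/4$ with probability at most $2\exp(-cx^2/(n+rx))$. This is at most $2^{1-K}$ if $C_1$ is large.
\end{proof}

In case \eqref{P} we will obtain a different coupling for each level of accuracy. The next lemma merges them into one.

\begin{lemma}\label{merge}
Let $U$ be a bounded random vector and $Y$ a centered Gaussian vector in a finite dimensional normed space, with $E\|Y\|^2\le\Lambda^2$ and $\Lambda\ge2$. Let $\Delta(x)$ be the infimum, over all couplings, of the $L^p$ norm of $(\|U-Y\|-x)_+$. If $P\{\|U-Y\|>x\}\le\del$ for some coupling, then
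\[
\Delta(x)\le\Delta(2x)+x(2\Lambda\del)^{1/p}+4 .
\]
\end{lemma}
\begin{proof}
Let $\gamma$ be the law of $Y$. Glue an arbitrary coupling $(U,Y)$ to a coupling $(U,Y')$ with $P\{\|U-Y'\|>x\}\le\del$. Since $Y$ and $Y'$ have the same law, there is a stationary Markov chain $(U_i,Y_i,Y_i')$, $i\in\mathbb Z$, of copies of this triple with $Y_{i+1}=Y_i'$. Put
\[
\phi_i=\big(1-\Lambda^{-1}\dist(i,\{j:\|U_j-Y_j'\|>x\})\big)_+ .
\]
Then $|\phi_0-\phi_{-1}|\le1/\Lambda$ and $E\phi_0\le\del\sum_j(1-|j|/\Lambda)_+\le2\Lambda\del$. Given the chain, choose $Y^*=Y_0$ with probability $\phi_0$ and $Y^*=Y_0'$ otherwise. Let $\iota$ be the indicator of the first choice. Since $\phi_0=1$ when $\|U_0-Y_0'\|>x$,
\[
(\|U_0-Y^*\|-x)_+\le x\iota+(\|U_0-Y_0\|-2x)_+ .
\]
It remains to couple $Y^*$ with a vector of law $\gamma$ at distance at most $4$.

By stationarity, $Ef(Y^*)=E((1+\phi_0-\phi_{-1})f(Y_0))$ for bounded $f$. So the law $\gamma^*$ of $Y^*$ has a density with respect to $\gamma$ lying in $[1-1/\Lambda,1+1/\Lambda]$. Hence, for any closed set $D$, the odds $\gamma^*(D)/(1-\gamma^*(D))$ are at most $e^{3/\Lambda}$ times the odds of $D$ under $\gamma$. Let $\mathsf N$ be the standard normal distribution function. The Cameron--Martin unit ball of $\gamma$ lies in the ball of radius $\Lambda$. By the Gaussian isoperimetric inequality \cite{Bor}, the closed $4$-neighborhood of $D$ therefore has $\gamma$-measure at least $\mathsf N(\mathsf N^{-1}(\gamma(D))+4/\Lambda)$. The derivative of $\log(\mathsf N/(1-\mathsf N))$ is at least $\sqrt{2/\pi}>3/4$, so this measure is at least $\gamma^*(D)$. Strassen's theorem completes the proof.
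\end{proof}

\subsection{Approximations}

Put
\[
x_k=\bar X(k\ve),\quad\beta_k=\hat B(x_k,\xi(k)),\quad S_k=\sum_{0\le i<k}\beta_i,\quad\Gamma_k=\ve^{-1/2}\int_0^{k\ve}\sig(\bar X(u))dW(u).
\]
The linearization below follows \cite{Ki}. The remainder has to be estimated differently under our weaker assumptions.

\begin{lemma}\label{lin}
For any joint construction of $\xi$ and $W$,
\[
\sup_{0\le t\le T}|G^\ve(t)-G(t)|\le C\sqrt\ve\,\big(\max_{k\le N}|S_k-\Gamma_k|+R\big),
\]
where $\|R\|_p\le CKN^{1/p}$ in case \eqref{P} and $P\{R>CK^2\}\le CN2^{-K}$ in case \eqref{E}.
\end{lemma}
\begin{proof}
Let $Y_k=X^\ve(k\ve)-x_k$, $\eta_k=\nabla\hat B(x_k,\xi(k))$ and $S^*=\max_{k\le N}|S_k|$. Define $Z_0=0$ and $Z_{k+1}=Z_k+\ve\beta_k+\ve\nabla\bar B(x_k)Z_k$. Since
\[
Y_{k+1}=Y_k+\ve\beta_k+\ve\big(B(x_k+Y_k,\xi(k))-B(x_k,\xi(k))\big)+O(\ve^2),
\]
Gronwall's inequality gives $|Y_k|+|Z_k|\le C\ve(S^*+1)$ for $k\le N$. By Taylor's formula,
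\[
Y_{k+1}-Z_{k+1}=(I+\ve\nabla B(x_k,\xi(k)))(Y_k-Z_k)+\ve\eta_kZ_k+O(\ve|Y_k|^2+\ve^2).
\]
Hence $|Y_k-Z_k|\le C\ve R_1$, where
\[
R_1=1+\ve(S^*)^2+J,\qquad J=\max_{n\le N}\Big|\sum_{k<n}\eta_kZ_k\Big|.
\]
In the same way \eqref{gauss} gives $|Z_{[t/\ve]}-\sqrt\ve G(t)|\le C\ve(\max_k|S_k-\Gamma_k|+R_2)$, where
\[
R_2=\sup_t|G(t)|+\ve^{-1/2}\sup_t|G(t)-G([t/\ve]\ve)|.
\]
We take $R=R_1+R_2$. Since $P\{R_2>y\}\le CNe^{-cy^2}$ and $R_1\le CN$, it suffices to prove that
\begin{equation}\label{Rtail}
P\{R_1>Cx\}\le CN2^{-K}+CNx^{-1}\vt(x/K)\quad\mbox{for }K\le x\le N.
\end{equation}

By Lemma \ref{gen}(iv), the event $\Omega_x=\{S^*\le C\sqrt{xN}\}$ fails with a probability bounded as in \eqref{Rtail}. On $\Omega_x$ we have $\ve(S^*)^2\le Cx$ and $|Z_k|\le C_2\sqrt{x/N}$. Write $Z_k=\ve\sum_{l<k}M_{kl}\beta_l$ with bounded nonrandom matrices $M_{kl}$, and let $r=\lceil x/K\rceil$. For $k>3r$ let $Z_k'$ be the projection of $\ve\sum_{l<k-3r}M_{k-3r,l}\beta_l^{[r]}$ onto the ball of radius $C_2\sqrt{x/N}$, and let
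\[
\eta'_k=\eta_k^{[r]}-E(\eta_k^{[r]}|\cF_{-\infty,k-2r}).
\]
Then $Z'_k$ is $\cF_{-\infty,k-2r}$-measurable and $\|\eta_k-\eta_k'\|_1\le C\vt(r)$. As $|Z_{k+1}-Z_k|\le C\ve$, on $\Omega_x$ we have $|Z_k-Z'_k|\le C\ve(r+\sum_{l<N}|\beta_l-\beta_l^{[r]}|)$. Thus, on $\Omega_x$,
\[
J\le\max_{n\le N}\Big|\sum_{3r<k<n}\eta_k'Z_k'\Big|+Cr+J',\qquad J'\ge0,\quad EJ'\le CN\vt(r).
\]
Along each residue class modulo $3r$ the terms $\eta'_kZ_k'$ are martingale differences bounded by $C\sqrt{x/N}$. By Azuma's inequality their partial sums stay below $C\sqrt{xK/r}$ with probability at least $1-C2^{-K}$. The $3r$ classes then contribute at most $C\sqrt{rxK}\le Cx$. Markov's inequality for $J'$ gives \eqref{Rtail}.
\end{proof}

Next we truncate block sums. Put
\begin{align*}
&m=N^{1/p},\quad b=\lceil m^2\rceil,\quad\tau=mK&&\mbox{in case \eqref{P}},\\
&b=1,\quad\tau=1+\sup|\hat B|&&\mbox{in case \eqref{E}}.
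\end{align*}
Let $h$ be the projection of $\bbR^d$ onto the ball of radius $\tau$ about $0$, and let
\[
\Sigma_j=S_{jb}-S_{(j-1)b},\qquad\tilde S_k=\sum_{j=1}^k\big(h(\Sigma_j)-Eh(\Sigma_j)\big).
\]
In case \eqref{E} we have simply $\tilde S_k=S_k$.

\begin{lemma}\label{trunc}
In both cases $|\Cov\tilde S_k-\Cov\Gamma_{kb}|\le C\tau^2$ for $k\le N/b$. In case \eqref{P},
\[
\big\|\max_{k\le N}|S_k-\tilde S_{[k/b]}|\big\|_p\le CK^2m.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{gen}(i) to $\hat B$ and $\nabla\hat B$. It shows that replacing $x_j$ by $x_i$ in $E\beta_i\beta_j^*$ changes this matrix by at most $C\ve|i-j|\vt(|i-j|)$. As $A$ is Lipschitz, for $k\le N$ we get
\[
|\Cov S_k-\Cov\Gamma_k|\le C+C\sum_{l\ge1}\min(l,N)\vt(l).
\]
This settles case \eqref{E}. In case \eqref{P} the right hand side is at most $CN^{(3-p)_+}\log N\le Cm^2$, because $3-p<2/p$ for $p>2$.

Let $\Sigma_j^{\max}$ be the largest norm of a partial sum inside the $j$-th block. Since $\Sigma_j^{\max}\le Cb$, Lemma \ref{gen}(iv) gives
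\begin{equation}\label{blocktail}
P\{\Sigma_j^{\max}>y\}\le CK^{p-1}by^{-p}\quad\mbox{for all }y\ge\tau.
\end{equation}
Put $D_j=|\Sigma_j-h(\Sigma_j)|=(|\Sigma_j|-\tau)_+$. Integrating \eqref{blocktail}, we obtain
\[
ED_j\le Cbm^{1-p},\quad ED_j^2\le CKbm^{2-p},\quad\big\|\max_{j\le N/b+1}\Sigma^{\max}_j\big\|_p\le CKm.
\]
For $|i-j|\le1$ the matrices $\Cov(\Sigma_i,\Sigma_j)$ and $\Cov(h(\Sigma_i),h(\Sigma_j))$ therefore differ by at most $CKbm^{2-p}$. These differences sum to at most $CKm^2$. For $|i-j|\ge2$ both matrices are bounded by $Cb^2\vt((|i-j|-1)b)$, and these bounds sum to at most $CNb^{2-p}\le Cm^2$. The first assertion follows.

For the second it remains to show that $\|\sum_{j\le N/b}D_j\|_p\le CK^2m$. Let $\tau\le y\le N$ and $r=b\lceil y/b\rceil$. Let $V_i$ be the sum of $\min(D_j,y)$ over the blocks $j\le N/b$ inside the $i$-th interval of length $r$. Then $0\le V_i\le Cy$ and $\sum_iEV_i\le Cm\le Cy$. So the variables of Lemma \ref{gen}(iii) satisfy $E\exp(c\sum V_i^*/y)\le C$ for each parity class. Combining this with \eqref{blocktail} and Markov's inequality,
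\[
P\Big\{\sum_jD_j>CKy\Big\}\le CK^{p-1}Ny^{-p}+C2^{-K}+CN\vt(r)/y\le CK^{p-1}Ny^{-p}.
\]
Since $\sum_jD_j\le CN$, integration in $y$ gives the required bound.
\end{proof}

\subsection{Characteristic functions estimates}\label{sec3.3}

This subsection and Section \ref{sec4.1} do not depend on the averaging setup. In them $n,K$ are positive integers with $K\ge1+\log_2n$, and $0\le\del\le n^{-2}$. Constants depend only on $d$ and on the number $C_0$ below.

Call a sequence $U_1,U_2,\dots$ of centered random vectors in the unit ball of $\bbR^d$ \emph{$\del$-separated} if
\[
|\Cov(F(U_1,\dots,U_j),F'(U_{j+2},\dots,U_l))|\le\del
\]
for all $j,l$ and all complex functions $F,F'$ on products of unit balls which are bounded by $1$ and $1$-Lipschitz in each argument. Call an array $U_j^{(i)}$, $1\le i\le n$, $j\ge1$, \emph{admissible} if
\begin{itemize}
\item[(a)] each row $(U_j^{(i)})_{j\ge1}$ is stationary and $\del$-separated;
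\item[(b)] the diagonal $U_j=U_j^{(j)}$, $j\le n$, is $\del$-separated;
\item[(c)] $E|U_j^{(i+1)}-U_j^{(i)}|\le C_0/n$ for all $i<n$ and $j\ge1$.
\end{itemize}
Until the end of this subsection we assume that $n\ge K\ge K_0$, where $K_0$ is a large constant.

For a power series $F=\sum F_\nu z^\nu$ in the coordinates of $z=(z_1,\dots,z_l)\in(\mathbb C^d)^l$ put $|F|_r=\sum|F_\nu|r^{|\nu|}$. This norm is submultiplicative. Fix $\ka>0$ with $e^{8d\ka}-1\le1/100$. Let $\cB$ be the space of bounded continuous functions on $(\bbR^d)^l$ whose Fourier transform is supported in $[-\ka,\ka]^{dl}$, with the supremum norm. By Bernstein's inequality for functions of exponential type, each partial derivative has norm at most $\ka$ on $\cB$. So $F(\nabla)$ acts on $\cB$ with norm at most $|F|_\ka$, and $e^{\langle x,\nabla\rangle}$ is the translation by $x$. The pairing $\langle\cdot,\cdot\rangle$ is always bilinear.

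Given $U_1,\dots,U_l$, put $g_j=e^{\langle U_j,z_j\rangle}-1$ for $j\le l$ and $g_j=0$ for $j>l$. Let $c_{j,k}=E(g_j\cdots g_{j+k-1})$ and $c_{j,0}=1$. For an interval $I$ define
\[
\Phi_I=E\prod_{j\in I}(1+g_j),\qquad\Psi_I=\sum_{D\subset I}\ \prod_{J}E\prod_{j\in J}g_j,
\]
where $J$ runs over the maximal intervals contained in $D$. Both equal $1$ if $I$ is empty, and we omit the subscript when $I=[1,l]$. Note that $\Phi(\nabla)f=Ef(\cdot+U)$, and that $\Psi=\Phi$ for a $1$-dependent sequence.

\begin{lemma}\label{compare}
If $U_1,\dots,U_l$ is $\del$-separated and $l\del\le1$, then $\|\Phi(\nabla)-\Psi(\nabla)\|\le2l\del$ on $\cB$. In particular, $|\Phi(i\theta)-\Psi(i\theta)|\le2l\del$ for $\theta\in[-\ka,\ka]^{dl}$.
\end{lemma}
\begin{proof}
Sort the subsets of $[j,l]$ by the length $k$ of their run starting at $j$. This gives
\begin{equation}\label{rec}
\Psi_{[j,l]}=\sum_{k\ge0}c_{j,k}\Psi_{[j+k+1,l]},\qquad\Phi_{[j,l]}=\sum_{k\ge0}c_{j,k}\Phi_{[j+k+1,l]}+e_j,
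\end{equation}
where
\[
e_j(\nabla)f(x)=\sum_{k\ge1}\sum_\nu\frac1{\nu!}\Cov\big(U^\nu,\,\partial^\nu f(x+(0,\dots,0,U_{j+k+1},\dots,U_l))\big).
\]
Here $\nu$ runs over the multi-indices which involve each of $z_j,\dots,z_{j+k-1}$ and no other variable. Each covariance is at most $\del|\nu|\ka^{|\nu|}\|f\|\le\del(2\ka)^{|\nu|}\|f\|$. Hence $\|e_j(\nabla)\|\le\del\sum_{k\ge1}(e^{2d\ka}-1)^k\le\del$.

Subtracting the two recursions and iterating, we find
\[
\Phi-\Psi=\sum_{j=1}^l\Psi_{[1,j-2]}\,e_j .
\]
Indeed, the ways of reaching $j$ from $1$ in \eqref{rec} correspond to the subsets of $[1,j-2]$. Every $\Phi_I(\nabla)$ has norm $1$. So the norms $\Delta_l$ of $(\Phi_{[1,l]}-\Psi_{[1,l]})(\nabla)$ satisfy $\Delta_l\le\del\sum_{j\le l}(1+\Delta_{j-2})$. By induction $1+\Delta_l\le(1+\del)^l\le1+2l\del$. The last assertion follows by applying the operators to $e^{i\langle\theta,x\rangle}$.
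\end{proof}

To take the logarithm of $\Psi$, let $g_j$, $j\ge1$, be any random power series with $|g_j|_{8\ka}\le1/100$, and consider the system
\begin{equation}\label{sys}
\ell_j=\log\Big(1+\sum_{k\ge1}c_{j,k}\,e^{-\ell_{j+1}-\dots-\ell_{j+k}}\Big),\qquad|\ell_j|_{8\ka}\le1/2 .
\end{equation}
The sum under the logarithm has norm at most $\sum_k50^{-k}=1/49$. If $(g,\ell)$ is replaced by $(g',\ell')$, the right hand side changes in norm by at most
\[
C\sum_{k\ge0}8^{-k}E|g_{j+k}-g'_{j+k}|_{8\ka}+\sum_{k\ge1}8^{-k}|\ell_{j+k}-\ell'_{j+k}|_{8\ka}.
\]
So \eqref{sys} has a unique solution, by the contraction principle. For two solutions, multiply the last bound by $2^{-j}$ and sum over a tail of indices. Since $\sum_{k\ge1}4^{-k}<1$, we get
\begin{equation}\label{stab}
|\ell_j-\ell_j'|_{8\ka}\le C\sum_{k\ge0}2^{-k}E|g_{j+k}-g_{j+k}'|_{8\ka}.
\end{equation}
For a finite sequence $U_1,\dots,U_l$, backward induction in \eqref{rec} gives $\Psi=\exp(\ell_1+\dots+\ell_l)$. We denote this exponent by $\log\Psi$.

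For the $i$-th row of an admissible array take $g_j=\exp\langle U_j^{(i)},z\rangle-1$ for all $j$, with a single variable $z\in\mathbb C^d$. By stationarity and uniqueness, all the $\ell_j$ are then equal to one series $\psi_i(z)$. Write
\[
\psi_i(z)=\sum_{k\ge2}\Theta_{i,k}(z,\dots,z)
\]
with real symmetric $k$-linear forms $\Theta_{i,k}$. By \eqref{sys}, $\Theta_{i,2}(z,z)=\frac12\langle A_iz,z\rangle$, where $A_i=E(U_1U_1^*+U_1U_2^*+U_2U_1^*)$ is computed in the $i$-th row.

\begin{lemma}\label{struct}
For the diagonal of an admissible array,
\[
\log\Psi(z)=\sum_{j=1}^n\psi_j(z_j)+\sum_{i=1}^n\langle z_i-z_{i+1},F_i(z)\rangle,
\]
where $z_{n+1}=0$ and the $F_i$ are vectors of real power series with $|F_i|_{4\ka}\le C$.
\end{lemma}
\begin{proof}
If a series $F$ vanishes when $z_{i+1}=z_i$, then $F=\langle z_i-z_{i+1},F'\rangle$ with $|F'|_{4\ka}\le C|F|_{8\ka}$. To see this, subtract from each monomial its value at $z_{i+1}=z_i$ and telescope. A monomial of degree $k$ contributes at most $k$ monomials of degree $k-1$ to $F'$. The same holds for division by $z_j$ of a series which vanishes at $z_j=0$.

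For $j\le i\le n$ let $\ell_{j,i}$ be $\ell_j$ with all of $z_{i+1},\dots,z_n$ replaced by $z_i$, so that $\ell_{j,n}=\ell_j$. The substituted series solve \eqref{sys} for the substituted $g$'s. By \eqref{stab}, the difference $\ell_{j,i+1}-\ell_{j,i}$ has norm at most $C2^{j-i}$, and it vanishes when $z_{i+1}=z_i$. Its sum over $j\le i$ therefore has the required form.

Finally, $\ell_{j,j}-\psi_j(z_j)$ vanishes at $z_j=0$. By \eqref{stab} and (c) its norm is at most $C(1/n+2^{j-n})$. These bounds have a bounded sum over $j$. It remains to divide by $z_j$ and to write $z_j=\sum_{i\ge j}(z_i-z_{i+1})$.
\end{proof}

By (a), in each row and for $l\le4n$,
\begin{equation}\label{var}
|\Cov(U^{(i)}_1+\dots+U^{(i)}_l)-lA_i|\le C(1+l^2\del)\le C.
\end{equation}
Taking $l=n$, we can choose $C_3$ so that $Q_i=A_i+C_3n^{-1}I\ge n^{-1}I$. For the diagonal, (b) and (c) give in the same way
\begin{equation}\label{vardiag}
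|\Cov(U_1+\dots+U_k)-(Q_1+\dots+Q_k)|\le C,\qquad k\le n.
\end{equation}
The next lemma takes the place of a nondegeneracy assumption.

\begin{lemma}\label{dom}
Let $e_1,\dots,e_d$ be an orthonormal eigenbasis of $Q_j$ with eigenvalues $\la_1^2\ge\dots\ge\la_d^2$, $\la_a>0$. Then for $3\le k\le K$,
\[
|\Theta_{j,k}(e_{a_1},\dots,e_{a_k})|\le(CK^{3/2})^{k-1}\la_{a_1}\la_a,\quad\mbox{where }a=\min(a_2,\dots,a_k).
\]
\end{lemma}
\begin{proof}
We work in one row and drop its index. Put $w=e_{a_1}$ and $b=\max(K,[\la_a^{-2}])\le n$. Let $\theta$ be a real vector in the span of $e_a,\dots,e_d$ with $|\theta|\le c_1K^{-1/2}$, where $c_1$ is a small constant. Then $b\langle Q\theta,\theta\rangle\le Cc_1^2$. We first show that
\begin{equation}\label{grad}
|\langle\nabla\psi(i\theta),w\rangle|\le C\la_{a_1}\la_a .
\end{equation}
For $l\in\{b,2b\}$ put
\[
F=e^{i\langle\theta,U_2+\dots+U_{l+1}\rangle},\quad V=\langle w,U_1+\dots+U_{l+2}\rangle,\quad\varphi_l(u)=E(Fe^{iuV}).
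\]
Let $F_0,\dots,F_{n-1}$ be the successive time shifts of $F$, and let $V'=\langle w,U_1+\dots+U_{n+l+1}\rangle$. By separation,
\[
\Cov(V',F_t)=E(VF)+O(n\del),\qquad E\Big|\sum_t(F_t-EF_t)\Big|^2\le Cnb.
\]
By \eqref{var} and $n\la_{a_1}^2\ge1$ we have $\Var V'\le Cn\la_{a_1}^2$. Summing over $t$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{phi}
|\varphi_l'(0)|=|E(VF)|\le C\sqrt b\,\la_{a_1}.
\end{equation}

Let $\chi_l(u)$ be the value of $\log\Psi_{[1,l+2]}$ at $z_1=z_{l+2}=iuw$ and $z_2=\dots=z_{l+1}=i(\theta+uw)$. Let $u$ be real with $|u|\le1/n$. By \eqref{var}, the phase in $\varphi_l(u)$ has variance at most $Cc_1^2+C/n$, and it is centered. Hence $|\varphi_l(u)-1|\le1/4$. By Lemma \ref{compare}, $|e^{\chi_l(u)}-\varphi_l(u)|\le Cb\del\le1/4$. These bounds persist as $(\theta,u)$ is scaled down to zero. So, by continuity, $|\chi_l(u)-\log\varphi_l(u)|\le Cb\del$ for the principal logarithm.

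Both $\chi_l$ and $\log\varphi_l$ have second derivatives bounded by $Cb$ on $[-1/n,1/n]$. For $\chi_l$ this follows from Cauchy's estimate, and for $\log\varphi_l$ from $EV^2\le Cb$. Taking a difference quotient with step $1/n$, we see that their first derivatives at $0$ differ by at most $C(bn\del+b/n)\le C\sqrt b\,\la_{a_1}$. By \eqref{phi},
\begin{equation}\label{chi}
|\chi_l'(0)|\le C\sqrt b\,\la_{a_1}.
\end{equation}

Now compare the sums $\sum_j\ell_j$ which define $\chi_{2b}$ and $\chi_b$. Their last $b+1$ terms coincide by stationarity. By \eqref{stab}, their first terms differ by at most $C2^{-b}$, and for $2\le j\le b+1$ the $j$-th term of $\chi_{2b}$ differs from $\psi(i(\theta+uw))$ by at most $C2^{j-2b}$. This holds for all complex $|u|\le\ka$, so
\[
|\chi'_{2b}(0)-\chi'_b(0)-ib\langle\nabla\psi(i\theta),w\rangle|\le C2^{-b}\le C/n.
\]
Together with \eqref{chi} and $b^{-1/2}\le2\la_a$, this proves \eqref{grad}.

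Take $|\theta|=c_1K^{-1/2}$. On $[-1,1]$ the polynomial $\sum_{k=2}^Kk\,\Theta_k(w,\theta,\dots,\theta)(it)^{k-1}$ differs from $\langle\nabla\psi(it\theta),w\rangle$ by at most $C2^{-K}\le C/n\le C\la_{a_1}\la_a$. So it is bounded there by $C\la_{a_1}\la_a$. By Bernstein's lemma, a polynomial of degree at most $K$ bounded by $1$ on $[-1,1]$ is bounded by $(|t|+\sqrt{1+|t|^2})^K\le e^{K|t|}$ for complex $t$. Cauchy's estimate on $|t|=1/K$ now gives
\[
|\Theta_k(w,\theta,\dots,\theta)|\le CK^{k-1}\la_{a_1}\la_a .
\]
Normalize $\theta$ and polarize on the span of $e_a,\dots,e_d$. Polarization costs a factor of at most $e^k$, and the lemma follows.
\end{proof}

\section{Strong approximations}\label{sec4}
\subsection{Strong approximations theorem}\label{sec4.1}

For $x\in(\bbR^d)^n$ put $\|x\|_*=\max_k|x_1+\dots+x_k|$.

\begin{theorem}\label{sat}
Let $K\ge1+\log_2n$ and $\del\le n^{-2}$, and let $U=(U_1,\dots,U_n)$ be the diagonal of an admissible array. Let $Y=(Y_1,\dots,Y_n)$ consist of independent centered Gaussian vectors with
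\begin{equation}\label{match}
|\Cov(U_1+\dots+U_k)-\Cov(Y_1+\dots+Y_k)|\le C_0,\qquad k\le n.
\end{equation}
Then there is a coupling such that
\[
P\{\|U-Y\|_*>CK^7\}\le Cn(\del+2^{-K}),
\]
where $C$ depends only on $d$ and $C_0$.
\end{theorem}

If $n<K$ or $K<K_0$, any coupling works, by the bound $\|U\|_*\le n$ and Gaussian tail estimates. So let $n\ge K\ge K_0$.

For $j\ge1$ let $j^-$ be obtained from $j$ by replacing its last nonzero binary digit by zero. With $z_0=0$, define quadratic forms on $(\bbR^d)^n$ by
\[
\cN(z)=\sum_{j=1}^n|z_j-z_{j^-}|^2,\quad\cQ(z)=\sum_{j=1}^n\langle Q_jz_j,z_j\rangle,\quad\cQ'(z)=E\langle Y,z\rangle^2 .
\]
Call $w=(e,\dots,e,0,\dots,0)$ with $|e|=1$ a \emph{step vector}, so that $\|x\|_*$ is the maximum of $\langle x,w\rangle$ over step vectors. The map $j\mapsto j^-$ reaches $0$ in at most $K$ steps. The intervals $(j^-,j]$ are dyadic, so each point lies in at most $K$ of them, and at most $K$ indices have $j^-=0$. Hence a step vector has $w_j\ne w_{j^-}$ for at most $2K$ indices, and
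\begin{equation}\label{dyadic}
|z_j|^2\le K\cN(z),\qquad\cN(w)\le2K\quad\mbox{for step vectors }w.
\end{equation}

Put $L=K^4$. We interpolate between $Y$ and $U$ by setting
\begin{align*}
&\Psi_s=1,&&t_s=1,&&\cC_s=-s\cQ'+(1+s+\tfrac1n)\cQ+L^2\cN&&(-1\le s<0),\\
&\Psi_s(z)=\Psi(sz),&&t_s=1-s^2+\tfrac1n,&&\cC_s=t_s\cQ+L^2\cN&&(0\le s\le1).
\end{align*}
Both $\Psi_s$ and $\cC_s$ are continuous at $s=0$. Let $Z_s$ be a centered Gaussian vector with $E\langle Z_s,z\rangle^2=\cC_s(z)$. For $s\ne0$ let
\[
\cL_s=\partial_s(\log\Psi_s+\cC_s/2),
\]
and let $\cL_s^K$ be the part of this series of degree at most $K$. Since $|\cL_s|_{2\ka}\le Cn$,
\begin{equation}\label{cut}
|\cL_s-\cL_s^K|_\ka\le Cn2^{-K}.
\end{equation}

\begin{lemma}\label{vel}
For $s\ne0$ there is a random vector $V_s\in(\bbR^d)^n$, which is a function of $Z_s$, such that
\[
E\,\cL^K_s(\nabla)f(x+Z_s)=E\langle V_s,\nabla f(x+Z_s)\rangle\quad\mbox{for all }f\in\cB\mbox{ and all }x,
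\]
and $E(\|V_s\|_*-v_s)_+\le Cn2^{-K}v_s$, where $v_s=C_4K^6/t_s$.
\end{lemma}
\begin{proof}
We drop the subscript $s$. Let $\varphi$ be the density of $Z$. For a polynomial $F$ put $H_F=(F(-\nabla)\varphi/\varphi)(Z)$. Integration by parts gives $EF(\nabla)f(x+Z)=E(H_Ff(x+Z))$.

For a $k$-linear form $\Theta$, not necessarily symmetric, let $\|\Theta\|_{HS}$ be its Hilbert--Schmidt norm in the Euclidean structure $\cC$. Thus $\|\Theta\|_{HS}^2=E\,\Theta(\zeta^1,\dots,\zeta^k)^2$, where the $\zeta^i$ are independent standard Gaussian vectors for this structure. If $F(z)=\Theta(z,\dots,z)$, then $H_F$ belongs to the $k$-th Wiener chaos and $\|H_F\|_2\le\sqrt{k!}\,\|\Theta\|_{HS}$. On this chaos $\|\cdot\|_K\le(K-1)^{k/2}\|\cdot\|_2$ by hypercontractivity (\cite{Jan}, Chapter 5). Therefore
\begin{equation}\label{hyper}
\|H_F\|_K\le(kK)^{k/2}\|\Theta\|_{HS}.
\end{equation}

We will write $\cL^K(z)=\langle\mathbf v(z),z\rangle$, where $\mathbf v$ is a vector of real polynomials such that
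\begin{equation}\label{goal}
\|H_{\langle\mathbf v,w\rangle}\|_K\le CK^6/t\quad\mbox{for all step vectors }w.
\end{equation}
Then $V=H_{\mathbf v}$ satisfies the required identity. The tail bound follows by applying to each coordinate of each partial sum of $V$ the inequality $E(|X|-2a)_+\le2a2^{-K}$, valid when $\|X\|_K\le a$.

\emph{Terms containing a difference.} Let $M_j$ be symmetric matrices with partial sums $\bar M_i$. Summation by parts gives
\[
\sum_j\langle M_jz_j,z_j\rangle=\sum_i\langle z_i-z_{i+1},\bar M_i(z_i+z_{i+1})\rangle .
\]
The $\bar M_i$ are bounded for $M_j=Q_j-A_j$. By \eqref{vardiag} and \eqref{match} they are also bounded for $M_j=Q_j-\Cov Y_j$. Using Lemma \ref{struct}, we conclude that
\[
\cL^K(z)=\sum_i\langle z_i-z_{i+1},\tilde F_i(z)\rangle+\mathbf 1_{s>0}\sum_{k=3}^Kks^{k-1}\Theta_k(z,\dots,z).
\]
Here $\deg\tilde F_i<K$, $|\tilde F_i|_{2\ka}\le C$ and $\Theta_k(z^1,\dots,z^k)=\sum_j\Theta_{j,k}(z_j^1,\dots,z_j^k)$.

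The first sum equals $\langle\mathbf v_0(z),z\rangle$, where $\mathbf v_0$ has partial sums $\tilde F_i$. By \eqref{dyadic} and \eqref{hyper}, a monomial $F$ of degree $k\le K$ has $\|H_F\|_K\le(K^{3/2}/L)^k\le(2\ka)^k$. So $\mathbf v_0$ contributes at most $C$ to \eqref{goal}.

\emph{Cumulant terms.} Let $s>0$ and diagonalize $\cC$ with respect to $\cN$. By \eqref{dyadic} the eigenvalues lie in $[L^2,L^2+CnK]$. Put $L_l=2^lL$ for $l\ge0$, and let $\Pi_l$ be the spectral projection for $[L_l^2,4L_l^2)$. These projections are orthogonal for both $\cC$ and $\cN$, and at most $CK$ of them are nonzero. Put $\bar\Pi_l=\sum_{i\ge l}\Pi_i$. Telescoping over $l$ and using the symmetry of $\Theta_k$, we get $\Theta_k(z,\dots,z)=\langle\mathbf v_k(z),z\rangle$, where
\[
\langle\mathbf v_k(z),w\rangle=\sum_l\sum_{i=0}^{k-1}\Theta_k\big(\Pi_lw,\underbrace{\bar\Pi_lz,\dots,\bar\Pi_lz}_{i},\underbrace{\bar\Pi_{l+1}z,\dots,\bar\Pi_{l+1}z}_{k-1-i}\big).
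\]

Fix $l$ and put $w'=\Pi_lw$. Orthogonal projections do not increase Hilbert--Schmidt norms. So the $(k-1)$-linear form in each summand has norm at most $\|\Theta_k(w',\zeta^2,\dots,\zeta^k)\|_2$, where now the $\zeta^i$ are independent standard Gaussian vectors in the range of $\bar\Pi_l$. On this range $\cN\le L_l^{-2}\cC$. By \eqref{dyadic}, every coordinate of $\zeta_j^i$ therefore has variance at most $K/L_l^2$.

For each $j$ use coordinates in the eigenbasis of $Q_j$, with eigenvalues $\la_{j,1}^2\ge\dots\ge\la_{j,d}^2$. This splits $\Theta_k(w',\zeta^2,\dots,\zeta^k)$ into $d^k$ sums indexed by $(a_1,\dots,a_k)$. Consider one of them, and suppose for definiteness that $a_2=\min(a_2,\dots,a_k)$. By Lemma \ref{dom} it has the form
\[
\sum_jy_j\,(\la_{j,a_2}\zeta^2_{j,a_2})\prod_{i=3}^k\zeta^i_{j,a_i},\qquad|y_j|\le(CK^{3/2})^{k-1}\la_{j,a_1}|w'_{j,a_1}|.
\]
Since $\cQ\le\cC/t$, for any numbers $u_j$ the variance of $\sum_ju_j\la_{j,a_2}\zeta^2_{j,a_2}$ is at most $t^{-1}\sum_ju_j^2$. Conditioning on $\zeta^3,\dots,\zeta^k$, we bound the second moment of our sum by
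\[
t^{-1}(K/L_l^2)^{k-2}\sum_jy_j^2\le t^{-1}(K/L_l^2)^{k-2}(CK^{3/2})^{2k-2}\cQ(w').
\]
Next, $\cQ(w')\le4t^{-1}L_l^2\cN(w')$, and $L_l^{3-k}\le L^{3-k}$ because $k\ge3$. Hence
\[
\|\Theta_k(w',\zeta^2,\dots,\zeta^k)\|_2\le t^{-1}C^kK^{2k-5/2}L^{3-k}\cN(\Pi_lw)^{1/2}.
\]
For a step vector $w$, \eqref{dyadic} and the Cauchy--Schwarz inequality give $\sum_l\cN(\Pi_lw)^{1/2}\le CK$. The factor in \eqref{hyper} for degree $k-1$ is at most $kK^{k-2}$. Thus
\[
k\|H_{\langle\mathbf v_k,w\rangle}\|_K\le t^{-1}C^kK^{3k-7/2}L^{3-k}=t^{-1}C^3K^{11/2}(C/K)^{k-3}.
\]
As $K\ge K_0$, summation over $k$ gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sat}]
We need one more noise, to bring test functions into $\cB$. Let $\omega$ have density proportional to $(\sin x/x)^{2K}$. Its characteristic function vanishes outside $[-2K,2K]$, and $P\{|\omega|>2\}\le C2^{-K}$. Let all coordinates of $\omega_1,\dots,\omega_n\in\bbR^d$ be independent copies of $2K^2\omega/\ka$. Define $\Xi$ by $\langle\Xi,z\rangle=\sum_j\langle\omega_j,z_j-z_{j^-}\rangle$. It has a density, and its characteristic function vanishes outside $[-\ka,\ka]^{dn}$.

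Take $U,Y,Z_1,\Xi$ independent. We have $\|\Xi\|_*\le2K\max_j|\omega_j|$, and $\cC_1(w)\le C+2KL^2$ for step vectors $w$. Therefore
\begin{equation}\label{noise}
P\{\|Z_1+\Xi\|_*>CK^5\}\le Cn2^{-K}.
\end{equation}

Put $R=\int_{-1}^1v_sds$. Since $\int_0^1ds/t_s\le\log(n+1)$, we have $R\le CK^7$. Let $\phi$ be a smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\phi'|\le2$. For a closed set $D$, with distances measured in $\|\cdot\|_*$, define
\[
f_s(x)=E\phi\Big(R^{-1}\Big(\dist(x+\Xi,D)-\int_{-1}^sv_udu\Big)\Big).
\]
Then $s\mapsto f_s$ is a continuous and piecewise $C^1$ curve in $\cB$. As the distance function is $1$-Lipschitz,
\begin{equation}\label{cone}
0\le\partial_sf_s\le2v_s/R,\qquad|\langle y,\nabla f_s\rangle|\le\|y\|_*v_s^{-1}\partial_sf_s .
\end{equation}

Let $I(s)=(\Psi_s(\nabla)e^{\cC_s(\nabla)/2}f_s)(0)$. Here $e^{\cC_s(\nabla)/2}f=Ef(\cdot+Z_s)$. By Lemma \ref{compare}, the operator $\Psi_s(\nabla)$ is within $2n\del$ of the Markov operator $f\mapsto Ef(\cdot+s_+U)$. By \eqref{cut} and Lemma \ref{vel}, for $s\ne0$,
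\[
I'(s)=(\Psi_s(\nabla)u_s)(0)+O(n2^{-K}),\quad u_s(x)=E\big(\partial_sf_s(x+Z_s)+\langle V_s,\nabla f_s(x+Z_s)\rangle\big),
\]
and $u_s\in\cB$. By \eqref{cone} and Lemma \ref{vel}, $u_s\ge-Cn2^{-K}v_s/R$ and $|u_s|\le Cv_s/R$. Comparing $\Psi_s(\nabla)$ with the Markov operator, we obtain
\[
I'(s)\ge-Cn(\del+2^{-K})v_s/R-Cn2^{-K}.
\]
Hence $I(-1)\le I(1)+Cn(\del+2^{-K})$. Since $\cC_{-1}=\cQ'+\cC_1$, this yields
\[
P\{Y+Z_1+\Xi\in D\}\le P\{\dist(U+Z_1+\Xi,D)\le2R\}+Cn(\del+2^{-K}).
\]
Apply this to the closed $CK^5$-neighborhood of $D$ and use \eqref{noise} on both sides. We get $P\{Y\in D\}\le P\{\dist(U,D)\le CK^7\}+Cn(\del+2^{-K})$ for all closed $D$. Strassen's theorem completes the proof.
\end{proof}

\subsection{Moment estimates}

We now prove Theorem \ref{main}, returning to the notation of Lemmas \ref{lin} and \ref{trunc}. For an integer $q\ge1$ put $r=qb$, $n=[N/r]$ and $\la=2q\tau$. Define
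\begin{gather*}
\Sigma^{(i)}_{j,l}=\sum_{(l-1)b\le k<lb}\hat B\big(x_{(i-1)r+k},\,\xi((j-1)r+k)\big),\\
U_j^{(i)}=\la^{-1}\sum_{l=1}^q\big(h(\Sigma_{j,l}^{(i)})-Eh(\Sigma_{j,l}^{(i)})\big),\qquad Y_j=\la^{-1}(\Gamma_{jr}-\Gamma_{(j-1)r}).
\end{gather*}
Then $|U_j^{(i)}|\le1$, the rows are stationary, and $\la(U_1+\dots+U_j)=\tilde S_{qj}$. By Lemma \ref{gen}(ii), the rows and the diagonal are $\del$-separated with
\[
\del=C\Big(\vt(r)+\la^{-1}\sum_{l\ge r}\vt(l)\Big).
\]
The summands of $\Sigma_{j,l}^{(i+1)}-\Sigma_{j,l}^{(i)}$, divided by $\ve r$, form a regular sequence, because $\rho$ controls $\nabla B$. By Lemma \ref{gen}(i),
\[
E|U_j^{(i+1)}-U_j^{(i)}|\le C\la^{-1}q\,\ve r\sqrt b\le C/n.
\]
Lemma \ref{trunc} gives \eqref{match}. So Theorem \ref{sat} applies whenever $n^2\del\le1$, with $C_0$ independent of $q$ and $\ve$.

Between consecutive multiples of $q$ the sequence $\tilde S_k$ moves by at most $\la$. The sequence $\Gamma_{kb}$ moves by at most $C\sqrt{rK}\le CK\la$, outside an event of probability $CN2^{-K}$. By gluing, we obtain a coupling with
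\begin{equation}\label{level}
P\Big\{\max_{k\le N/b}|\tilde S_k-\Gamma_{kb}|>y_q\Big\}\le C(n\del+N2^{-K}),\qquad y_q=C_5K^7\tau q .
\end{equation}
When $n=0$ this holds for every coupling. Any coupling of $(\tilde S_k)$ and $(\Gamma_{kb})$ extends by gluing to a joint construction of $\xi$ and $W$.

\emph{Case \eqref{E}.} Take $q=\lceil CK\rceil$ with $C$ so large that $\del\le2^{-K}\le n^{-2}$. By \eqref{level} and Lemma \ref{lin}, $\sup_t|G^\ve-G|\le C\sqrt\ve K^8$ outside an event of probability $CN^{1-10p}$. This gives \eqref{tailE}. Since always $\|\sup_t|G^\ve-G|\|_{2p}\le C\sqrt N$, the Cauchy--Schwarz inequality gives \eqref{mainE}.

\emph{Case \eqref{P}.} For large $N$ we have $r\ge\la$, and so $\del\le Cr^{2-p}/\la$. As $r^p\ge b^p\ge N^2$, for every $q\ge1$,
\[
n^2\del\le C/\la\le1,\qquad n\del\le CNr^{1-p}/\la\le Cq^{-p}m^{1-p}.
\]
So for $q\le N$ the probability in \eqref{level} is at most $CK^{8p}m\,y_q^{-p}$. Apply Lemma \ref{merge} to $(\tilde S_k)$ and $(\Gamma_{kb})$, with the maximum norm and $\Lambda=C\sqrt N$. It gives
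\[
\Delta(y_q)\le\Delta(y_{2q})+CK^8(m\sqrt N)^{1/p},\qquad q\le N.
\]
For $q\ge N$ we have $\Delta(y_q)\le C$, because $|\tilde S_k|\le CN$ and $\max_k|\Gamma_k|/\sqrt N$ has Gaussian tails. Summing over $q=1,2,4,\dots$ and using $1/p+1/2<1$, we get
\[
\Delta(y_1)\le CK^9(m\sqrt N)^{1/p}\le Cm.
\]
Hence one coupling satisfies $\|\max_k|\tilde S_k-\Gamma_{kb}|\|_p\le CK^8m$. We also have $\|\max_{k\le N}|\Gamma_k-\Gamma_{[k/b]b}|\|_p\le C\sqrt{bK}$. Lemma \ref{trunc} now yields
\[
\big\|\max_{k\le N}|S_k-\Gamma_k|\big\|_p\le CK^8N^{1/p},
\]
and \eqref{mainP} follows from Lemma \ref{lin}.

Finally, $\sig$ is bounded and Lipschitz and $\bar B$ has a bounded $C^2$ norm. The Burkholder and Gronwall inequalities give first $\|\sup_t|H^\ve-\bar X|\|_{2p}\le C\sqrt\ve$. With Taylor's formula they then give $\|\sup_t|H^\ve-\bar X-\sqrt\ve G|\|_p\le C\ve$, as in (2.12) of \cite{Ki}. This proves the assertion about $H^\ve$ and completes the proof of Theorem \ref{main}. \qed

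\subsection{Proof of Corollary \ref{cor}}

If $P\{\sup_t|G^\ve-G|>y\}\le y$ for some coupling, then $\pi(G^\ve,G)\le y$. By Markov's inequality, $\pi\le w_p^{p/(p+1)}$, so the first estimate follows from \eqref{mainP}. The second follows from \eqref{tailE}. \qed

\section{Lower bounds}\label{sec5}

In the setting of Theorem \ref{lower} we have $G^\ve(k/N)=S_k/\sqrt N$ and $G=\sig W$ with a constant $\sig\ge0$. Fix $c_2>0$. Let $\Omega(x)$ be the event that $|S_{i+x}-S_i|\ge c_2x$ for some $0\le i\le N-x$. An increment of $\sqrt NG$ over $x$ steps exceeds $c_2x/2$ in absolute value with probability at most $2e^{-cx}$. So every coupling satisfies
\begin{equation}\label{obstr}
P\Big\{\sup_t|G^\ve(t)-G(t)|\ge\frac{c_2x}{4\sqrt N}\Big\}\ge P(\Omega(x))-2Ne^{-cx}.
\end{equation}
Such bounds apply to $\pi$ as well, by Strassen's theorem, since both laws live on a separable closed subspace of paths.

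\subsection{Polynomial mixing}

Let $R_i,\epsilon_i$, $i\in\mathbb Z$, be independent, with $P\{R_i\ge k\}=k^{-p}$ for integers $k\ge1$ and $P\{\epsilon_i=\pm1\}=1/2$. Put $\xi(n)=\epsilon_i$, where $i$ is the smallest integer such that $[i,i+R_i)$ contains $n$. This process is stationary and centered. Ignoring the intervals with $i\le0$ changes $(\xi(k))_{k\ge n}$ with probability at most $\sum_{l>n}l^{-p}$, and the changed sequence is independent of $(\xi(k))_{k\le0}$. So $\alpha(n)\le Cn^{1-p}$.

Let $x$ be an integer in $[N^{1/p},N/2]$. Let $D_i$ be the event that $R_i\ge x$ and no interval starting before $i$ contains $i$. Then $P(D_i)=x^{-p}\prod_{l\ge2}(1-l^{-p})$, and $P(D_i\cap D_j)\le x^{-2p}$ for $i\ne j$. On $D_i$ we have $|S_{i+x}-S_i|=x$. By the second moment inequality, $P(\Omega(x))\ge cNx^{-p}$ with $c_2=1$. For large $N$, \eqref{obstr} gives
\[
P\{\sqrt N\sup_t|G^\ve-G|\ge x/4\}\ge cNx^{-p}.
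\]
Multiplying by $x^{p-1}$ and summing over $x$, we get $N^{p/2}w_p^p\ge cN\log N$. Taking $x=[N^{3/(2p+2)}]$ gives the bound for $\pi$. This proves Theorem \ref{lower}(i). \qed

\subsection{Exponential mixing}

We construct a process in which a certain word of length $l$ has probability $e^{-o(l)}$. At step $k$ we modify the joint law of $k+1$ blocks. The modification becomes invisible when any one block is hidden, yet it makes $k+1$ copies of a rare word almost as likely as $k$ copies.

\emph{Construction.} The alphabet consists of the letters $k$ and $k'$, $k\ge0$, both said to have level $k$. Put $l_0=1$ and $l_k=(k+1)(l_{k-1}+1)+1$, so that $l_k\asymp(k+1)!$. Give each letter of level $k\ge1$ the probability $\nu_k=2^{-k-3}/l_k$, and split the remaining mass equally between $0$ and $0'$. Let $\mathsf P$ be the product measure and $\mathsf E$ its expectation.

For $k\ge1$ let $\cU_k$ be the set of words of length $l_{k-1}$ in letters of level less than $k$. Then $\mathsf P(\cU_k)\ge3/4$. A \emph{$k$-pattern} is a word
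\[
k'\,u_1\,k\,u_2\,k\cdots u_{k+1}\,k,\qquad u_i\in\cU_k,
\]
of length $l_k$. An interval of length $l_k$ is a \emph{window} of level $k$, and the positions of the $u_i$ in it are its \emph{cells}. Two distinct occurrences of patterns in a sequence are either disjoint, or one lies in a cell of the other. Indeed, a pattern contains no letters of higher level, and a $k$-pattern contains $k'$ only in the first place.

Let $\mathsf w_0$ be the letter $0$, and let $\mathsf w_k$ be the $k$-pattern with all $u_i=\mathsf w_{k-1}$. We define functions $F_k\ge-1$ on words of length $l_k$ by induction. For a window $J$ of level $k$ let $F_J$ be $F_k$ evaluated on $J$. For an interval $I$ let $D_I=\prod_{J\subset I}(1+F_J)$, and write $D(u)$ for its value on a word $u$. Given $F_1,\dots,F_{k-1}$, put
\[
q_{k-1}=\mathsf P(\mathsf w_{k-1})D(\mathsf w_{k-1}),\qquad a_k=\sum_{u\in\cU_k\setminus\{\mathsf w_{k-1}\}}\mathsf P(u)D(u).
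\]
Let $f_k$ equal $1/q_{k-1}$ at $\mathsf w_{k-1}$, $-1/a_k$ on the rest of $\cU_k$, and $0$ elsewhere. Then $f_kD$ has $\mathsf P$-mean $0$ and $L^1$ norm $2$. Set
\[
F_k=q_{k-1}^ka_k\prod_{i=1}^{k+1}f_k(u_i)\ \mbox{ on $k$-patterns},\qquad F_k=0\ \mbox{ elsewhere}.
\]
If $a_k\ge q_{k-1}$, which is checked below, then $F_k\ge-1$. Also
\begin{equation}\label{qk}
q_k=\nu_k^{k+2}q_{k-1}^k(q_{k-1}+a_k).
\end{equation}

Consider a product $D'$ of factors $1+F_{J'}$ over a finite family of windows which is closed under passing to subwindows. Add a new window $J$ of level $k$, all of whose proper subwindows are in the family. By the nesting of patterns, the product changes by
\[
F_JD'=q_{k-1}^ka_k\,\mathbf 1_J\prod_{i=1}^{k+1}(f_kD)(u_i)\cdot D''.
\]
Here $\mathbf 1_J$ indicates that the $k+2$ letters of $J$ outside its cells are those of a $k$-pattern, and $D''$ is the product over the windows of the family which are disjoint from $J$. Consequently, for bounded $g$,
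\begin{equation}\label{cancel}
\mathsf E(gF_JD')=0\quad\mbox{if there is a cell of $J$ on which $g$ does not depend.}
\end{equation}
Adding windows in order of increasing length, we see that all such products have mean $1$. Then, by \eqref{qk},
\begin{equation}\label{size}
\mathsf E|F_JD'|\le2^{k+1}q_k .
\end{equation}

To close the induction, take an interval of length $l_{k-1}$. Its windows have level less than $k$, and $F_J$ vanishes unless all letters in $J$ have level less than $k$. Apply \eqref{cancel} with $g$ the indicator that the letters of the interval outside $J$ also have level less than $k$. This gives $q_{k-1}+a_k=\mathsf P(\cU_k)\in[3/4,1]$. Since $a_1=q_0$ and $q_{k-1}\le\nu_{k-1}\le1/4$ for $k\ge2$, indeed $a_k\ge q_{k-1}$.

By \eqref{qk}, $0\le\log(1/q_k)-k\log(1/q_{k-1})\le Ck^3$. Dividing by $k!$ and summing, we obtain
\begin{equation}\label{rate}
\log(1/q_k)\asymp k!\asymp l_{k-1}\asymp l_k/k .
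\end{equation}

\emph{The process.} Only finitely many windows have all their cells meeting a given finite interval. So by \eqref{cancel}, if $g$ depends on finitely many letters, $\mathsf E(gD_I)$ is the same for all sufficiently large $I$. These values define a shift invariant probability measure $\mu$. Each window has at least two cells, so a single letter has the same law under $\mu$ as under $\mathsf P$. Let $\xi(n)$ be $1$ if the $n$-th letter is $0$, $-1$ if it is $0'$, and $0$ otherwise. Under $\mu$ this process is stationary and centered.

\emph{Mixing.} Let $g_-$ and $g_+$ be bounded by $1$ and depend on finitely many letters in $(-\infty,-n]$ and $[n,\infty)$, respectively. Split a large interval $I$ between $0$ and $1$ into $I_-$ and $I_+$. To pass from $D_{I_-}D_{I_+}$ to $D_I$, add the windows containing both $0$ and $1$ in order of increasing length. At most $l_k$ of them have level $k$. If $l_{k-1}<n$, each of these has a cell inside $(-n,n)$. By \eqref{cancel}--\eqref{rate},
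\[
|\mu(g_-g_+)-\mathsf E(g_-D_{I_-})\mathsf E(g_+D_{I_+})|\le\sum_{k:\,l_{k-1}\ge n}l_k2^{k+1}q_k\le Ce^{-cn}.
\]
Using this also with $g_-=1$ and with $g_+=1$, we get $|\mu(g_-g_+)-\mu(g_-)\mu(g_+)|\le Ce^{-cn}$. So the letter process, and hence $\xi$, satisfies \eqref{E}.

\emph{Long rare words.} Let $g$ indicate that $\mathsf w_k$ occupies a given window $J_0$, so that $\mathsf E(gD_{J_0})=q_k$. For any window $J\not\subset J_0$, the nesting of patterns shows that either $gF_J\equiv0$ or some cell of $J$ is disjoint from $J_0$. By \eqref{cancel}, $\mu(g)=q_k$.

Take $N=\lceil q_k^{-2}\rceil$, and place $[N/(2l_k)]$ windows of level $k$ in $[0,N)$ with gaps of length $l_k$. The expected number of them occupied by $\mathsf w_k$ tends to infinity with $k$. By \eqref{rate}, the covariances of these events are at most $Ce^{-cl_k}\le q_k^3$ for large $k$. By Chebyshev's inequality, $\mathsf w_k$ occurs in $[0,N)$ with probability tending to $1$.

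The sum of $\xi$ over $\mathsf w_k$ is $(k+1)!\ge c_2l_k$ for a suitable $c_2>0$, and $Ne^{-cl_k}\to0$. By \eqref{obstr} with $x=l_k$, for large $k$ every coupling has $\sup_t|G^\ve-G|\ge cl_k/\sqrt N$ with probability at least $1/2$. Finally, \eqref{rate} gives $l_k\asymp k\log N$ and $k\asymp\log\log N/\log\log\log N$. This proves Theorem \ref{lower}(ii). \qed

\begin{thebibliography}{99}

\bibitem{BLW} I. Berkes, W. Liu and W.B. Wu, \emph{Koml\'os--Major--Tusn\'ady approximation under dependence}, Ann. Probab. 42 (2014), 794--817.

\bibitem{BP} I. Berkes and W. Philipp, \emph{Approximation theorems for independent and weakly dependent random vectors}, Ann. Probab. 7 (1979), 29--54.

\bibitem{Bon} T. Bonis, \emph{Stein's method for normal approximation in Wasserstein distances with application to the multivariate central limit theorem}, Probab. Theory Related Fields 178 (2020), 827--860.

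\bibitem{BK} S. Bonnerjee and S. Karmakar, \emph{Strong approximations for dependent random fields}, arXiv:2610.38202.

\bibitem{Bor} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space}, Invent. Math. 30 (1975), 207--216.

\bibitem{Bow} R. Bowen, \emph{Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem{CDKM} C. Cuny, J. Dedecker, A. Korepanov and F. Merlev\`ede, \emph{Rates in almost sure invariance principle for quickly mixing dynamical systems}, arXiv:1811.09094.

\bibitem{DMR} J. Dedecker, F. Merlev\`ede and E. Rio, \emph{Deviation inequalities for dependent sequences with applications to strong approximations}, arXiv:2307.02255.

\bibitem{Ein} U. Einmahl, \emph{Extensions of results of Koml\'os, Major, and Tusn\'ady to the multivariate case}, J. Multivariate Anal. 28 (1989), 20--68.

\bibitem{EMZ} R. Eldan, D. Mikulincer and A. Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab. 48 (2020), 2494--2524.

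\bibitem{FW} N. Fleming-V\'azquez and Z. Wang, \emph{Rates in the weak invariance principle for slowly mixing sequential dynamical systems}, arXiv:2611.12263.

\bibitem{HL} Y. Hafouta and J. Lepp\"anen, \emph{Optimal CLT error bounds in the second order Wasserstein metric via Stein's method for weakly dependent sequences}, arXiv:2610.30352.

\bibitem{Has} K. Hasselmann, \emph{Stochastic climate models, Part I. Theory}, Tellus 28 (1976), 473--485.

\bibitem{Hei} L. Heinrich, \emph{A method for the derivation of limit theorems for sums of $m$-dependent random variables}, Z. Wahrsch. Verw. Gebiete 60 (1982), 501--515.

\bibitem{Jan} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge Univ. Press, 1997.

\bibitem{KW} S. Karmakar and W.B. Wu, \emph{Optimal Gaussian approximation for multiple time series}, arXiv:2001.10164.

\bibitem{Kha} R.Z. Khasminskii, \emph{On stochastic processes defined by differential equations with a small parameter}, Theory Probab. Appl. 11 (1966), 211--228.

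\bibitem{Ki03} Yu. Kifer, \emph{$L^2$ diffusion approximation for slow motion in averaging}, Stoch. Dyn. 3 (2003), 213--246.

\bibitem{Ki} Yu. Kifer, \emph{Some strong limit theorems in averaging}, arXiv:2209.10364.

\bibitem{KMT} J. Koml\'os, P. Major and G. Tusn\'ady, \emph{An approximation of partial sums of independent RV's, and the sample DF. I, II}, Z. Wahrsch. Verw. Gebiete 32 (1975), 111--131, and 34 (1976), 33--58.

\bibitem{LNP} M. Ledoux, I. Nourdin and G. Peccati, \emph{Stein's method, logarithmic Sobolev and transport inequalities}, Geom. Funct. Anal. 25 (2015), 256--306.

\bibitem{LW} Z. Liu and Z. Wang, \emph{Wasserstein convergence rates in the invariance principle for deterministic dynamical systems}, arXiv:2204.00263.

\bibitem{MR12} F. Merlev\`ede and E. Rio, \emph{Strong approximation of partial sums under dependence conditions with application to dynamical systems}, arXiv:1103.3241.

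\bibitem{MR15} F. Merlev\`ede and E. Rio, \emph{Strong approximation for additive functionals of geometrically ergodic Markov chains}, Electron. J. Probab. 20 (2015).

\bibitem{MSa} M. Michelen and J. Sahasrabudhe, \emph{Central limit theorems and the geometry of polynomials}, arXiv:1908.09020.

\bibitem{MS} F. Mies and A. Steland, \emph{Sequential Gaussian approximation for nonstationary time series in high dimensions}, arXiv:2203.03237.

\bibitem{Rio} E. Rio, \emph{Asymptotic Theory of Weakly Dependent Random Processes}, Springer, 2017.

\bibitem{Str} V. Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. 36 (1965), 423--439.

\bibitem{SV} D.W. Stroock and S.R.S. Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\bibitem{Zai} A.Yu. Zaitsev, \emph{Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments}, ESAIM Probab. Statist. 2 (1998), 41--108.

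\end{thebibliography}
\end{document}
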